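\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\cH}{{\mathcal H}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\noindent{\large\bfseries Models solvable through the generalized empty
interval method: the exact criterion and all possible relaxation laws}
\vskip 2cm
\begin{abstract}
\noindent One-dimensional reaction-diffusion systems are studied, with any
number of species and interactions of any finite range. A finite set of
conditions is found which is equivalent to closure of the equations for the
generalized empty-interval functions $E_n(t)$. It admits models which the
previously known conditions exclude. The equations are then solved for every
model of this class on the infinite lattice. For regular initial states,
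which include all product states, $E_n(t)$ relaxes either exponentially or as
$t^{-m-1/2}$ with integer $m\ge0$, and the models with a power law are
characterized. If the system approaches the vacuum, the decay is always as
$t^{-1/2}$, whatever the short-distance reactions. Its amplitude is also
determined.
\end{abstract}
\begin{center}
{\bf PACS numbers:} 05.40.-a, 02.50.Ga

{\bf Keywords:} reaction-diffusion, generalized empty-interval method,
multi-site interactions, relaxation, universality
\end{center}
\end{titlepage}

\section{Introduction}
Reaction-diffusion systems are among the simplest many-body systems far from
equilibrium. Particles hop and react on a lattice with given rates, and one
asks how densities and correlations change in time. In one dimension,
fluctuations make mean-field theory unreliable, so that exactly solvable cases
are of particular value \cite{Sch}.

Solvability has several meanings here. The Hamiltonian may be integrable, or
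the correlations may be Pfaffians, as for coalescing and annihilating walks
with nearest-neighbor jumps \cite{GPTZ,Sn}. In this article it means that a
special family of correlation functions obeys closed equations. In the empty
interval method (EIM) this family consists of the probabilities that $n$
consecutive sites are empty \cite{BDb}. In the generalized method (GEIM), the
indicator of a vacancy is replaced by an arbitrary function $\ba$ of the state
of a site, and $E_n$ is the mean of the product of $\ba$ over $n$ consecutive
sites \cite{MB,AAK}. Such products also appear as duality functions
\cite{SL,PPTWZ}.

For two-site interactions, closure conditions were given in \cite{AKA,AAK},
and relaxation spectra of single-species models were found in
\cite{AKA,AK05,AK12}. Henkel and Hinrichsen \cite{HH} solved a coalescence
model with the three-site reaction
$\bullet\circ\bullet\to\bullet\bullet\bullet$. From finite-size scaling and
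simulation, they concluded that the density decays as $t^{-1/2}$, with an
amplitude independent of the rate of this reaction. In \cite{KAA}, sufficient
conditions were obtained for the EIM with $k$-site interactions, and the
spectrum on a ring was reduced to a determinantal equation.

The most general result is that of Aghamohammadi and Khorrami \cite{AK}, who
gave closure conditions for any number of species and any $k$. These were
presented as necessary and sufficient, and the equations were solved in one
example. Here it is shown that those conditions are sufficient but not
necessary, the exact criterion is found, and the large-time behavior of all
models satisfying it is determined.

In section 2, the notation is fixed and the idea is explained for two-site
interactions. In section 3, the criterion for $k$-site interactions is
obtained (Theorem 1).

In section 4, the equations of an arbitrary solvable model are solved. In
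section 5, it is shown that the relaxation is either exponential or a
half-integer power of time, and the two cases are told apart (Theorem 2).

In section 6, the conclusion of \cite{HH} is turned into a theorem for the
whole class (Theorem 3). For the ordinary EIM it says that if the particles
die out from every uncorrelated state, then their density is
$(\pi Dt)^{-1/2}+O(t^{-3/2})$, where $D$ is the diffusion constant of the
length of a long interval.

Section 7 contains examples, which show that the class is strictly larger than
that of \cite{AK} and that the list of exponents is sharp.

\section{Interval functions and two-site interactions}
Each site of the lattice $\mathbb Z$ is in one of $p+1$ states. A covector is
a real function of the state of a site. The constant function $1$ is denoted
by $\bs$, and $\ba$ is a fixed covector not proportional to $\bs$. Tensor
products are written by juxtaposition, so that
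$\bs\ba^2=\bs\otimes\ba\otimes\ba$.

The Hamiltonian $\cH$ is the sum of the translates of a stochastic matrix $H$,
which acts on a \emph{window} of $k\ge2$ consecutive sites. Put $r:=k-1$. For
an observable $f$ depending on finitely many sites, one has \cite{Lig}
\begin{equation}\label{gen}
\frac{d}{dt}\langle f\rangle=\langle f\cH\rangle,\qquad
(f\cH)(\eta)=\sum_{\eta'}\mathrm{rate}(\eta\to\eta')\,[f(\eta')-f(\eta)],
\end{equation}
where $\eta$ and $\eta'$ are configurations. All states (probability
distributions) are taken to be translation-invariant. With $a_i$ the value of
$\ba$ at the site $i$, define
\begin{equation}
e_{x,y}:=\prod_{x\le i<y}a_i,\qquad E_n:=\langle e_{0,n}\rangle,\qquad E_0=1.
\end{equation}
The equation for $E_n$ is called \emph{closed} if any two states with the same
sequence $(E_m)$ have the same $\dot E_n$. Linearity is not assumed. The model
is called \emph{solvable} if the equation is closed for every $n$.

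Complete $\bs,\ba$ to a basis of the covectors, and call its elements letters.
Tensor products of letters (words) form a basis of the observables on any
block of sites. The \emph{reduction} $[f]$ is obtained by expanding $f$ in
words, deleting the leading and trailing letters $\bs$ of each word, and
forgetting its position. Clearly $\langle f\rangle$ depends only on $[f]$. So
if
\begin{equation}\label{red}
[e_{0,n}\cH]=\sum_m M_{nm}\,\ba^m,
\end{equation}
then $\dot E_n=\sum_mM_{nm}E_m$.

Conversely, suppose that $[e_{0,n}\cH]$ contains, with a coefficient
$\kappa\ne0$, a word $u$ which is not a power of $\ba$. All words in this
reduction have length at most $b:=n+2r$. On a block of $N:=|u|+2b$ sites, let
$\nu$ be the signed measure which gives the value $1$ to the word
$\bs^bu\,\bs^b$ and $0$ to all other words. For small $\varepsilon$, the
uniform distribution plus $\varepsilon\nu$ is a probability distribution. Tile
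the lattice with independent blocks having this distribution, and average over
the $N$ shifts.

In this state no $E_m$ depends on $\varepsilon$, because the part of an
interval inside a block is never $\bs^bu\,\bs^b$. The mean of a word of length
at most $b$ which meets two blocks does not depend on $\varepsilon$ either. A
reduced word inside one block is affected only if it is $u$, placed at the
center. So $\dot E_n$ changes by $\varepsilon\kappa/N$, and the equation is
not closed.

On a ring, the reduction is replaced by identifying words which differ by a
rotation. The same argument applies with a single block, $\nu$ giving the
value $1$ to all rotations of $u$. This proves the following.

\begin{lemma}
The equation for $E_n$ is closed if and only if \eqref{red} holds. On a ring
of $N$ sites it is closed if and only if $e_{0,n}\cH$ is, up to rotations of
its words, a combination of the words $\ba^m\bs^{N-m}$.
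\end{lemma}

Now take $k=2$. In \cite{AAK,AK}, each window inside the interval is required
to reproduce the interval, which gives $\ba^2H=\lambda\ba^2$. But only the sum
over the windows matters. If $\ba^2H=\lambda\ba^2+\chi\ba-\ba\chi$ for some
covector $\chi$, the sum telescopes:
\begin{equation}\label{tel}
\sum_{i=0}^{n-2}\ba^i(\ba^2H)\ba^{n-2-i}
=(n-1)\lambda\ba^n+\chi\ba^{n-1}-\ba^{n-1}\chi .
\end{equation}
The last two terms can then be combined with the boundary terms. This kind of
cancellation is familiar from matrix-product states \cite{KS}. For $k>2$ there
is a second one: for short intervals, a word may cancel against its own
translates. It will be seen that there are no others on the infinite lattice.

\section{$k$-site interactions}
Let $H^{[l]}$ be the sum of the $l-r$ copies of $H$ which fit in $l$
consecutive sites. For $n\ge r$, sorting the windows gives
\begin{align}\label{split}
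e_{0,n}\cH={}&\big((\bs^r\ba^r)H^{[2r]}\big)\,\ba^{n-r}\bs^r
+\bs^r\ba^{n-r}\,\big((\ba^r\bs^r)H^{[2r]}\big)\nonumber\\
&+\sum_{i=0}^{n-k}\bs^r\ba^i(\ba^kH)\ba^{n-k-i}\bs^r .
\end{align}
Consider the following conditions, in which $\chi$ is an $r$-site covector and
$\lambda$, $c^{\rm L}_j$, $c^{\rm R}_j$, $M_{nm}$ are constants:
\begin{align}
\ba^kH&=\lambda\ba^k+\chi\ba-\ba\chi,\label{B}\\
(\bs^r\ba^r)H^{[2r]}+\bs^r\chi
 &=\sum_{j=-r}^rc^{\rm L}_j\,\bs^{r-j}\ba^{r+j},\label{L}\\
(\ba^r\bs^r)H^{[2r]}-\chi\bs^r
 &=\sum_{j=-r}^rc^{\rm R}_j\,\ba^{r+j}\bs^{r-j},\label{R}\\
\big[(\bs^r\ba^n\bs^r)H^{[n+2r]}\big]
 &=\sum_{m=0}^{n+2r}M_{nm}\,\ba^m,\qquad 0<n<r.\label{S}
\end{align}
Denote the left-hand sides of \eqref{L} and \eqref{R} by $X$ and $Y$. If
\eqref{B} holds, the sum in \eqref{split} telescopes as in \eqref{tel}, and
\begin{equation}\label{XY}
e_{0,n}\cH=\lambda(n-r)\,e_{0,n}+X\ba^{n-r}\bs^r+\bs^r\ba^{n-r}Y .
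\end{equation}
With \eqref{L} and \eqref{R}, this becomes an identity between observables:
\begin{equation}\label{point}
e_{x,y}\cH=\lambda(y-x-r)\,e_{x,y}
+\sum_{j=-r}^r\big(c^{\rm L}_je_{x-j,y}+c^{\rm R}_je_{x,y+j}\big),
\qquad y-x\ge r .
\end{equation}
So the conditions are sufficient. Putting $c_j:=c^{\rm L}_j+c^{\rm R}_j$, the
evolution equations are
\begin{equation}\label{evol}
\begin{aligned}
\dot E_n&=\lambda(n-r)E_n+\sum_{j=-r}^rc_jE_{n+j},&&n\ge r,\\
\dot E_n&=\sum_{m=0}^{n+2r}M_{nm}E_m,&&0<n<r.
\end{aligned}
\end{equation}

For necessity, note first that \eqref{S} is just \eqref{red} for $n<r$. The
other conditions follow from \eqref{red} at the single value $n=3k$. To see
this, write each word other than a power of $\ba$ in the unique form
$\ba^id\,\ba^j$, where the \emph{core} $d$ neither begins nor ends with $\ba$.
Expand
\begin{equation}
\ba^kH=\lambda\ba^k+\sum_d\ \sum_{i+j=k-|d|}\kappa_{i,d,j}\,\ba^id\,\ba^j .
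\end{equation}
Fix $d$, and look for the word $\ba^kd\,\ba^{2k-|d|}$ in $[e_{0,3k}\cH]$. A
window containing an end site of the interval cannot produce it, since such a
window produces letters other than $\ba$ only among the first $k$ or the last
$k$ letters of the reduced word. Among the other windows, exactly one produces
it from each term $\ba^id\,\ba^j$. So
$\sum_{i+j=k-|d|}\kappa_{i,d,j}=0$ for every $d$. Hence $\ba^kH-\lambda\ba^k$
is a combination of differences $(\ba^id\,\ba^j)\ba-\ba(\ba^id\,\ba^j)$, which
is \eqref{B}.

Now \eqref{XY} holds. Let $u$ be a word in $X$ which is not of the form
$\bs^i\ba^{2r-i}$. Its contribution $[u\,\ba^{n-r}]$ is not a power of $\ba$,
determines $u$, and ends with at least $n-r>2r$ letters $\ba$. Any
contribution of $Y$ which is not a power of $\ba$ ends with fewer than $2r$
letters $\ba$. So nothing can cancel the contribution of $u$, and its
coefficient vanishes. This gives \eqref{L}, and \eqref{R} follows in the same
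way.

Next take a ring of $N\ge10k$ sites. For $n\le3k$, every word in $e_{0,n}\cH$
has a run of letters $\bs$ covering more than half of the ring. Two such words
differ by a rotation exactly when their reductions agree, so
\eqref{B}--\eqref{S} are again necessary. They give closure for $n\le N-r$,
and also for $n=N$, because the product $e$ of $\ba$ over the whole ring obeys
\begin{equation}\label{ring}
e\cH=N\lambda\,e .
\end{equation}
There remain the lengths $n=N-j$ with $0<j<r$. Telescoping the windows inside
the interval leaves $\lambda(n-r)e_{0,n}$, plus the covector
\begin{equation}\label{hole}
(\ba^r\bs^j\ba^r)H^{[j+2r]}+\ba^r\bs^j\chi-\chi\,\bs^j\ba^r
\end{equation}
completed by letters $\ba$ on the rest of the ring. These cover more than half
of the ring, so two of the resulting words differ by a rotation exactly when
the corresponding words of \eqref{hole} have the same core. Using Lemma 1, one
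obtains the first result.

\begin{theorem}
A model is solvable on the infinite lattice if and only if
\eqref{B}--\eqref{S} hold for some $\chi$ and some constants. It is solvable
on a ring of $N\ge10k$ sites if and only if, in addition, for $0<j<r$ the
covector \eqref{hole} becomes a combination of powers of $\bs$ when the
leading and trailing letters $\ba$ of its words are deleted.
\end{theorem}

The conditions of \cite{AK} are recovered by putting $\chi=0$, and by
requiring that in \eqref{S} and \eqref{hole} the unwanted words be absent at
each position separately. The two relaxations are of different kinds. The term
$\chi$ can be removed by replacing $H$ with $H+J\otimes1-1\otimes J$, where
$\bs^rJ=0$ and $\ba^rJ=-\chi$. This does not change $\cH$, but it may force
negative rates in $H$. The cancellation between translates cannot be removed
by any change of $H$ which preserves $\cH$. Both points are illustrated in
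section 7.

\section{Solution of the evolution equations}
From now on the model is solvable and the lattice is infinite. Multiplying
$\ba$ by a constant only rescales each $E_n$. So one may assume that the
components of $\ba$ lie in $[-1,1]$ and that one of them equals $1$. Then
$|E_n|\le1$. A site with $a_i\ne1$ is called a \emph{defect}, and a
configuration without defects a \emph{vacuum}. The smallest component of $\ba$
is denoted by $\theta$. In the ordinary EIM, $\theta=0$ and the defects are
the particles. Define
\begin{equation}
C(w):=\sum_jc_jw^j,\qquad v:=\sum_jj\,|c_j|,\qquad
D:=\frac12\sum_jj^2|c_j| .
\end{equation}

The nonnegativity of the rates restricts these coefficients. By \eqref{gen},
$f\cH\le0$ wherever $f$ is maximal. As $e$ is maximal on a vacuum,
\eqref{ring} gives $\lambda\le0$. Suppose that $\lambda=0$. Then no reaction
can change $e$ when $e$ is maximal or minimal. There are two cases.

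\medskip\noindent\textbf{i}) $\theta=-1$. Consider configurations with
$a_i=\sigma_i\sigma_{i+1}$ and $\sigma_i=\pm1$, so that
$e_{x,y}=\sigma_x\sigma_y$. Take $y-x>2r$ and $\sigma_x=\sigma_y=1$. For
$j\ne0$, let $\sigma_{x-j}$ and $\sigma_{y+j}$ have the signs of $c^{\rm L}_j$
and $c^{\rm R}_j$. Then $e_{x,y}$ is maximal, and \eqref{point} gives
$c_0+\sum_{j\ne0}(|c^{\rm L}_j|+|c^{\rm R}_j|)\le0$.

\medskip\noindent\textbf{ii}) $\theta>-1$. Here $e=1$ only on a vacuum, so a
vacuum remains a vacuum, and \eqref{point} gives $C(1)=0$. Let $\eta_0$ be a
configuration with a single defect, of value $\theta$, at the origin. For
large $y$ put
\[
f_x:=(1-a_x)\,e_{x+1,y}=e_{x+1,y}-e_{x,y}.
\]
For $x\ne0$ one has $f_x(\eta_0)=0$ and, by \eqref{point},
$(f_x\cH)(\eta_0)=(1-\theta)c^{\rm L}_x$. If $\theta\ge0$, then $f_x\ge0$
everywhere. If $\theta<0$, the minimum of $e$ is $\theta$, and it is attained
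only with a single defect. So after any reaction from $\eta_0$ there is still
a single defect, and again $f_x\ge0$. In both cases \eqref{gen} gives
$c^{\rm L}_x\ge0$. The same holds for $c^{\rm R}_x$.

\begin{lemma}
One has $\lambda\le0$. If $\lambda=0$, then $c_0+\sum_{j\ne0}|c_j|\le0$. If
moreover $\theta>-1$, then $C(1)=0$ and $c_j\ge0$ for $j\ne0$.
\end{lemma}

So for $\lambda=0$ one has $\mathrm{Re}\,C\le0$ on the unit circle. Equality
at a point $w_0$ forces $c_jw_0^j=|c_j|$ for $j\ne0$, and
$c_0=-\sum_{j\ne0}|c_j|$. Then
\begin{equation}\label{zero}
C(w_0e^\xi)=\sum_{j\ne0}|c_j|(e^{j\xi}-1)=v\xi+D\xi^2+O(\xi^3).
\end{equation}
Therefore the image of the unit circle under $C$ can meet the imaginary axis
only at $0$. Unless $C\equiv0$, the zeros of $C$ on the circle are all simple
($v\ne0$) or all double ($v=0$). The model is called \emph{critical} if
$\lambda=0$ and $C$ has double zeros on the unit circle. For $\theta>-1$ this
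means just $\lambda=v=0$ and $D>0$.

To solve \eqref{evol}, put $E_n:=0$ for $n<0$ and write the equations as
$\dot E=ME$, where the rows $n\le0$ of $M$ vanish. On sequences indexed by
$\mathbb Z$, define
\[
(Uy)_n:=y_{n+1},\qquad T:=C(U),\qquad(\Lambda y)_n:=\lambda(n-r)y_n .
\]
On sequences vanishing for $n<0$ one has $M=\Lambda+T+R$, where $R_{nm}$ is
nonzero only for $-r\le n<r$ and $0\le m<3r$. So $R$ is a finite matrix, with
indices in $W:=\{-r,\dots,3r-1\}$, and it can be treated like an impurity in a
lattice \cite{MP}. The Laplace transform $\hat E(z)$ satisfies
\begin{equation}\label{lap}
(z-\Lambda-T)\hat E=E(0)+R\hat E,\qquad|\hat E_n(z)|\le1/\mathrm{Re}\,z .
\end{equation}

The operator $g(z):=(z-\Lambda-T)^{-1}$ is explicit. For $\lambda=0$,
\begin{equation}\label{g0}
g_{nm}(z)=\frac1{2\pi i}\oint_{|w|=1}\frac{w^{n-m-1}\,dw}{z-C(w)} .
\end{equation}
For $\lambda<0$ one has the usual Wannier--Stark ladder. Put
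$Q:=\exp\sum_{j\ne0}c_jU^j/(\lambda j)$. From $[\Lambda,U^j]=-\lambda jU^j$
it follows that $(\Lambda+T)Q=Q(\Lambda+c_0)$, so that
\begin{equation}
g(z)=Q\,(z-c_0-\Lambda)^{-1}Q^{-1}.
\end{equation}
Applying $g$ to \eqref{lap} and restricting the indices to $W$, one finds
\begin{equation}\label{sol}
\hat E=\psi+gR\,(1-g_WR)^{-1}\psi_W,\qquad\psi:=gE(0).
\end{equation}
The determinant of $1-g_WR$ does not vanish identically, since $g\to0$ as
$\mathrm{Im}\,z\to\infty$. Thus \eqref{sol} solves the equations of every
solvable model, by inverting a matrix of size $4r$.

For $\lambda=0$, one more identity will be needed. Define
\[
G(w):=\sum_{n\ge0}E_n(0)w^{-n},\qquad
K(w,z):=G(w)+\sum_n\big(R\hat E(z)\big)_nw^{-n}.
\]
For $|w|>1$, \eqref{lap} gives $(z-C(w))\sum_n\hat E_nw^{-n}=K(w,z)$. As in
the kernel method \cite{BF}, it follows that
\begin{equation}\label{ker}
K(w,z)=0\qquad\text{if }\ C(w)=z,\quad|w|>1,\quad\mathrm{Re}\,z>0 .
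\end{equation}

\section{Large-time behavior}
Persistent oscillations are excluded by a theorem of Mountford \cite{Mo} (see
also \cite{RV}): for an interacting particle system on $\mathbb Z$ with
finitely many states per site, finite range, and bounded rates, every weak
limit point of the state as $t\to\infty$ is stationary. Since the set of
states is compact and $\dot E_n$ is the mean of a local observable,
\begin{equation}\label{stat}
\lim_{t\to\infty}\dot E_n(t)=0 .
\end{equation}

\medskip\noindent\textbf{i}) $\lambda<0$. Consider the space of sequences
$(y_n)_{n\ge0}$ with $2^{-n}y_n\to0$, normed by $\sup2^{-n}|y_n|$. On it,
$e^{t\Lambda}$ is compact for $t>0$ and $M-\Lambda$ is bounded. So $e^{tM}$ is
compact for $t>0$ \cite[Theorem III.1.16]{EN}. The bounded sequence $E(t)$ is
continuous in this space and obeys Duhamel's formula, so $E(t)=e^{tM}E(0)$.

A compact semigroup is a finite sum of terms $e^{zt}\times$(polynomial in
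$t$) with $\mathrm{Re}\,z\ge0$, plus an exponentially decaying remainder
\cite[Corollary V.3.2]{EN}. In $E_n(t)$, the bound $|E_n|\le1$ and
\eqref{stat} remove all these terms except a constant. So $E_n(t)$ converges
exponentially.

\medskip\noindent\textbf{ii}) $\lambda=0$. Now slowly decaying initial
correlations can be carried over to the time dependence, so a condition on the
initial state is needed. Call it \emph{regular} if $G(w)$ is meromorphic in
$|w|>1-\varepsilon$ for some $\varepsilon>0$. Product states, Markov states,
and translation averages of periodic configurations are regular, since $G$ is
rational for them.

By \eqref{g0} and the remark after \eqref{zero}, $g$ and $\psi$ are analytic
near every $z\ne0$ with $\mathrm{Re}\,z\ge0$. So by \eqref{sol}, $\hat E_n$ is
meromorphic there. By \eqref{stat},
$z\hat E_n(z)-E_n(0)=o(1/\mathrm{Re}\,z)$ as $\mathrm{Re}\,z\downarrow0$.
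Hence $\hat E_n$ has no pole on the imaginary axis away from the origin.

It remains to examine $z=0$. If $C\equiv0$, then $g=1/z$ and $\hat E_n$ is
rational. Otherwise, fix $\delta>0$ such that $C$ has no zeros in
$1<|w|\le1+\delta$. For small $z>0$, sum \eqref{g0} against $E_m(0)$ on a
circle just outside the unit circle, and then move the contour outward. This
gives
\begin{equation}\label{res}
\psi_n(z)=\frac1{2\pi i}\oint_{|w|=1+\delta}\frac{w^{n-1}G(w)\,dw}{z-C(w)}
+\sum_l\frac{w_l^{n-1}G(w_l)}{C'(w_l)},
\end{equation}
where the $w_l$ are the roots of $C(w)=z$ in $1<|w|<1+\delta$. The element
$g_{nm}$ is the special case $G(w)=w^{-m}$.

The integral in \eqref{res} is analytic at $z=0$. No root crosses the unit
circle for $z>0$, and each $w_l$ tends to a zero of $C$ on that circle as
$z\to0$. By \eqref{zero}, $w_l$ is analytic in $\sqrt z$ if the model is
critical, and in $z$ otherwise. So for a regular initial state, \eqref{sol} is
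meromorphic in $\sqrt z$ at the origin. Using the bound in \eqref{lap},
\begin{equation}\label{pui}
\hat E_n(z)=\sum_{l\ge-2}\beta_{n,l}\,z^{l/2}
\end{equation}
for small $|z|$. Odd values of $l$ can occur only if the model is critical.

As $M$ is bounded on bounded sequences, $\hat E_n$ is also analytic for large
$|z|$, where it equals $E_n(0)/z+O(z^{-2})$. So for some $\varepsilon>0$, the
inversion contour can be moved to $\mathrm{Re}\,z=-\varepsilon$, together with
a loop around the segment $[-\varepsilon,0]$. If all odd coefficients in
\eqref{pui} vanish, the loop gives just $\beta_{n,-2}$ and the convergence is
exponential. Otherwise Watson's lemma for loop integrals gives the asymptotic
series
\begin{equation}\label{asy}
E_n(t)\sim\beta_{n,-2}
+\sum_{m\ge0}\frac{\beta_{n,2m-1}}{\Gamma(\frac12-m)}\,t^{-m-1/2}.
\end{equation}

Conversely, criticality does produce a power law. Take a critical model and a
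product initial state, so that $E_n(0)=\rho^n$ and $G(w)=w/(w-\rho)$. Near a
double zero $w_0$, the equation $C(w)=\zeta^2$ has an analytic solution
$w(\zeta)=w_0\exp(\zeta/\sqrt D+O(\zeta^2))$. Fix a small $\zeta_0>0$,
independent of $\rho$, such that $1-g_WR$ is invertible at $z_0:=\zeta_0^2$.
Then $|w(\zeta)|>1$ for $0<\zeta\le\zeta_0$, while $w_-:=w(-\zeta_0)$ has
$|w_-|<1$.

Suppose that all $E_n$ with $n<3r$ converge exponentially. Their Laplace
transforms are then meromorphic in a half-plane $\mathrm{Re}\,z>-\varepsilon$,
so $K(w(\zeta),\zeta^2)$ is meromorphic near the segment
$[-\zeta_0,\zeta_0]$. By \eqref{ker} it vanishes for $\zeta>0$, and hence also
at $-\zeta_0$:
\begin{equation}\label{exc}
\frac{w_-}{w_--\rho}+\sum_n\big(R\hat E(z_0)\big)_nw_-^{-n}=0 .
\end{equation}
Since $g_{nm}(z_0)$ decays exponentially in $m$, \eqref{sol} shows that the
sum is analytic in $\rho$, in a disc of radius larger than one. The first term
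has a pole inside this disc. So the left-hand side is not identically zero,
and \eqref{exc} has only finitely many solutions $\rho\in[-1,1]$.

\begin{theorem}
Consider a solvable model on the infinite lattice.
\begin{enumerate}
\item[(a)] If $\lambda<0$, each $E_n(t)$ converges exponentially, for every
translation-invariant initial state.
\item[(b)] If $\lambda=0$ and the initial state is regular, each $E_n(t)$
converges. Either it does so exponentially, or
\[
E_n(t)-E_n(\infty)=t^{-m-1/2}\big(B+O(t^{-1})\big)
\]
for some integer $m\ge0$ and some $B\ne0$.
\item[(c)] The power law in (b) occurs only in critical models. In every
critical model it does occur, for some $n<3r$, for all product initial states
except those with $E_1(0)$ in a finite set.
\end{enumerate}
\end{theorem}

For a single species, $E_1$ is a nonconstant affine function of the density,
whatever $\ba$ is. So a model whose density relaxes from a product state as
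$t^{-1/4}$, as $t^{-1}$, with a logarithmic correction to a power law, or as a
stretched exponential, is not solvable through the GEIM for any $\ba$.

\section{Models which approach the vacuum}
Put $F_n:=1-E_n$ for $n\ge0$, and $F_n:=0$ for $n<0$. The quantity $F_1$ lies
between two constant multiples of the density of defects. Since
$1-xy\le(1-x)+(1-y)$ for $x,y\le1$,
\begin{equation}\label{sub}
0\le F_{n+m}\le F_n+F_m,\qquad n,m\ge0 .
\end{equation}
Take a regular initial state with $E_n(0)\to0$ as $n\to\infty$, and suppose
that $F_1(t)\to0$.

By \eqref{sub}, all $E_n(t)$ tend to $1$. By \eqref{stat}, $E_n\equiv1$ is
then a stationary solution of \eqref{evol}. So $\lambda=0$, $C(1)=0$, and
$\dot F=MF$. Lemma 2 now gives $c_j\ge0$ for $j\ne0$. Let $Z_t$ be the random
walk which starts at $n\ge r$ and jumps by $j$ at the rate $c_j$. Let $\tau$
be the first time it is below $r$. Dynkin's formula applied to \eqref{evol}
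gives
\begin{equation}\label{walk}
F_n(t)=\mathbb E\big[F_{Z_t}(0);\,\tau>t\big]
+\mathbb E\big[F_{Z_\tau}(t-\tau);\,\tau\le t\big].
\end{equation}

If $v>0$ or $C\equiv0$, a walk started at a large $n$ stays above $n/2$
forever with positive probability. Then $F_n(t)$ does not tend to zero, a
contradiction. If $v<0$, the model is not critical, so $F_1$ decays
exponentially by Theorem 2. By \eqref{sub}, $F_n(t)\to0$ along
$n=\lceil2|v|t\rceil$. But by the law of large numbers, \eqref{walk} gives
$F_n(t)\to1$ there, again a contradiction. So $v=0$ and $D>0$: the model is
critical.

Now put $n=\lfloor x\sqrt t\rfloor$ in \eqref{walk}, with $x>0$. By Donsker's
theorem, the rescaled walk tends to a Brownian motion with variance $2D$ per
unit time. The first term tends to its survival probability
$\mathrm{erf}(x/2\sqrt D)$. The second tends to zero, because the limit law of
$\tau/t$ has no atom at $1$.

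For fixed $n$, \eqref{pui} and \eqref{asy} give
\[
\hat F_n(z)=\beta_nz^{-1/2}+O(1),\qquad
F_n(t)=\frac{\beta_n}{\sqrt{\pi t}}+O(t^{-3/2}),
\]
for some numbers $\beta_n$. From $(z-M)\hat F=F(0)$ one has $M\beta=0$. By
\eqref{sub}, $\beta$ is nonnegative and subadditive, so $\beta_n/n$ tends to
$\mu:=\inf_{n\ge1}\beta_n/n$.

To find $\mu$, apply \eqref{ker} to $F$, with $w=e^\xi$ and
$\xi=\sqrt{z/D}+O(z)$. Since $\sum_nF_n(0)e^{-n\xi}\sim1/\xi$, the terms of
order $z^{-1/2}$ give $\sum_n(R\beta)_n=-\sqrt D$. On the other hand,
$(T+R)\beta=0$ gives
\[
C(e^\xi)\sum_n\beta_ne^{-n\xi}=-\sum_n(R\beta)_ne^{-n\xi},\qquad\xi>0 .
\]
Letting $\xi\to0$, one finds $D\mu=\sqrt D$. So $h:=\sqrt D\,\beta$ satisfies
\begin{equation}\label{h}
Mh=0,\qquad h_0=0,\qquad\lim_{n\to\infty}h_n/n=1,\qquad h_n\ge n .
\end{equation}

Suppose now that $\theta>-1$, and that $F_1(t)\to0$ for every product initial
state. By the above, the model is critical. It will be shown in three steps
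that $h_n=n$.

\medskip\noindent\textbf{i}) \emph{The sequence $y_n=n$ is stationary.} Take
the single-defect configuration $\eta_0$ of section 4, and define
\[
\phi:=\sum_{|x|\le2k}(1-e_{-4k,x})(1-e_{x,4k}).
\]
Then $\phi\ge0$ and $\phi(\eta_0)=0$. Evaluate \eqref{point} at $\eta_0$,
using $C(1)=0$. The term $e_{-4k,4k}\cH$ vanishes. The sums over $x$ of
$e_{-4k,x}\cH$ and $e_{x,4k}\cH$ telescope to $(\theta-1)\sum jc^{\rm R}_j$
and $(\theta-1)\sum jc^{\rm L}_j$. So $(\phi\cH)(\eta_0)=(1-\theta)v=0$.

A reaction from $\eta_0$ can create defects only within the distance $r$ of
the origin, and two defects there would make $\phi$ positive. So at most one
defect is present after such a reaction. On a long ring with at most one
defect, $\sum_x(1-e_{x,x+n})=n(1-e)$. By \eqref{ring}, the result of applying
$\cH$ to this sum vanishes at $\eta_0$. Comparing with \eqref{red}, and using
$\sum_mM_{nm}=0$, one finds $(1-\theta)\sum_mM_{nm}\,m=0$.

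\medskip\noindent\textbf{ii}) \emph{The stationary sequence $u_n:=h_n-n$
converges exponentially.} For $n\ge1$,
\[
F_{n+1}-2F_n+F_{n-1}=-\langle(1-a_0)\,e_{1,n}\,(1-a_n)\rangle .
\]
Let $\gamma<1$ be the largest modulus of a component of $\ba$ other than $1$.
The $l$-th defect to the right of the origin contributes at most
$2\gamma^{l-1}$ to $\sum_n|e_{1,n}|(1-a_n)$. So
\[
\sum_{n\ge1}|F_{n+1}-2F_n+F_{n-1}|\le\frac{2F_1}{1-\gamma}.
\]
By Fatou's lemma, the second differences of $h$, and hence of $u$, are
summable. As $u$ obeys a recursion with constant coefficients, for large $n$
it is a finite combination of terms $n^lw^n$. Since $u_n=o(n)$ and its second
differences tend to zero, only a constant and terms with $|w|<1$ are possible.

\medskip\noindent\textbf{iii}) \emph{Such a sequence vanishes.} Let $y$ be any
exponentially convergent sequence with $y_n=0$ for $n\le0$. Use it in place of
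$E(0)$ in \eqref{sol}, and let $\ell_n(y)$ be the coefficient of $z^{-1}$ in
the expansion of the $n$-th component at the origin. This is linear in $y$.

If $y$ decays exponentially, then by \eqref{res}, $\ell_n(y)$ involves only
finitely many derivatives of $\sum_my_mw^{-m}$ on the unit circle, and
integrals of this function over $|w|=1+\delta$. So
$\ell_n(y)=\sum_m\ell_{nm}y_m$, with $\ell_{nm}$ polynomially bounded in $m$.
Let $\mathbf 1$ be the sequence equal to $1$ for $n\ge1$. The assumption on
product states says that
\[
\ell_n(\mathbf 1)-\sum_{m\ge1}\ell_{nm}\rho^m=0,\qquad\theta<\rho<1 .
\]
All coefficients of this power series vanish, so $\ell_n=0$. But for the
stationary sequence $u$, \eqref{sol} equals $u/z$. Hence $u_n=\ell_n(u)=0$.

\medskip
Finally, for a regular state with $E_n(0)\to0$, the function $G$ has no pole
on the unit circle. So $F(0)$ converges exponentially, and
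$F_n(\infty)=\ell_n(F(0))=0$. All such states therefore approach the vacuum.
This completes the proof of the following.

\begin{theorem}
Consider a solvable model, and a regular initial state with $E_n(0)\to0$ as
$n\to\infty$.
\begin{enumerate}
\item[(a)] If $E_1(t)\to1$, then the model is critical, and
\[
1-E_n(t)=\frac{h_n}{\sqrt{\pi Dt}}+O(t^{-3/2}),\qquad
\lim_{t\to\infty}E_{\lfloor x\sqrt t\rfloor}(t)
=\mathrm{erfc}\frac{x}{2\sqrt D},
\]
where $h$ satisfies \eqref{h}. In particular $h_1\ge1$, so that the exponent
is exactly $1/2$.
\item[(b)] Suppose that $\theta>-1$, and that $E_1(t)\to1$ for every product
initial state. Then the conclusions of (a) hold, with $h_n=n$.
\end{enumerate}
\end{theorem}

\section{Some models, as examples}
In these examples there is one species. An occupied site is denoted by
$\bullet$, an empty one by $\circ$, and $\ba=(a_\circ,a_\bullet)$.

\medskip\noindent\textbf{i}) \emph{A model which needs $\chi$.} For
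$0<\theta<1$, take the one-sided biased voter model
\begin{equation}
\circ\bullet\to\circ\circ\quad\text{with the rate }\theta,\qquad
\bullet\circ\to\bullet\bullet\quad\text{with the rate }1 .
\end{equation}
(Its left-right symmetric version appears in \cite{AAK}.) With
$\ba=(1,\theta)$,
\[
\ba^2H=\theta(\ba\bs-\bs\ba),\qquad
(\bs\ba)H=\theta\bs^2-(1+\theta)\bs\ba+\ba^2,\qquad(\ba\bs)H=0 .
\]
So the conditions of Theorem 1 hold with $\lambda=0$ and $\chi=-\theta\bs$,
and
\[
\dot E_n=E_{n+1}-(1+\theta)E_n+\theta E_{n-1}.
\]
For a general $\ba$, \eqref{L} requires $f:=(\bs\ba)H$ to be a combination of
$\bs^2$, $\bs\ba$ and $\ba^2$. This means
$a_\circ[f(\circ\bullet)-f(\bullet\bullet)]
=a_\bullet[f(\circ\circ)-f(\bullet\circ)]$, that is,
$a_\bullet=\theta a_\circ$. So $\ba$ is unique up to a factor.

Let $H'$ be any stochastic matrix, of any range $k'$, giving the same $\cH$.
In the configuration $\cdots\circ\circ\bullet\bullet\cdots$ only one reaction
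is possible, and it increases the product of $\ba$ over any window which
carries it. On such a window $\ba^{k'}H'>0$. But \eqref{ring} forces
$\lambda=0$. So the bulk condition $\ba^{k'}H'=\lambda\ba^{k'}$ of
\cite{AAK,AK} fails for every stochastic representation of this model.

\medskip\noindent\textbf{ii}) \emph{Models which need the reduction.} Let
particles hop to each neighboring site with the rate $1$ and coalesce on
meeting, and take $\ba=(1,0)$. Add reactions of two kinds, with any finite
range. First, the gap between consecutive particles at a distance $l<k$ may be
filled with any pattern, at a rate depending on $l$ and on the pattern.
Second, a particle may move so as to interchange the lengths of its two
neighboring gaps, at a rate depending in any way on the window.

Reactions of the second kind conserve the number of empty intervals of each
length, so they do not contribute to $\dot E_n$. The density of consecutive
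particles at the distance $l$ is $q_l:=E_{l-1}-2E_l+E_{l+1}$, and
\begin{equation}
\dot E_n=2q_n-\sum_{n<l<k}b_{nl}\,q_l ,
\end{equation}
where $b_{nl}$ is the mean rate at which filling such a gap destroys empty
intervals of length $n$. In a stationary solution all $q_n$ vanish, by
downward induction from $n\ge k-1$. So the only bounded one is $E_n\equiv1$.
By Theorems 2 and 3, the density is $(2\pi t)^{-1/2}+O(t^{-3/2})$ for all
values of the added rates. The model of \cite{HH} is a special case.

Now let the only added reaction be
$\bullet\bullet\circ\bullet\to\bullet\circ\bullet\bullet$. For any $\ba$,
write the occupation number as $\alpha\bs+\alpha'\ba$, where $\alpha'\ne0$.
Then $a_0\cH$ contains the four-site words $\ba\bs\ba\ba$ and $\ba\ba\bs\ba$,
with coefficients which are nonzero multiples of $\alpha$ and $1-\alpha$. They
cannot both vanish, and they cancel only against their own translates. The
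conditions of \cite{AK} would make $a_0\cH$ a combination of the $e_{x,y}$. So
this solvable model violates them for every $\ba$ and every representation of
$\cH$, stochastic or not.

\medskip\noindent\textbf{iii}) \emph{All exponents of Theorem 2 occur.} Let
the particles be the domain walls of a chain of spins $\sigma_i=\pm1$, and
take $\ba=(1,-1)$. Then $E_n=\langle\sigma_0\sigma_n\rangle$. If neighboring
spins are exchanged with the rate $1$ (symmetric exclusion \cite{Lig}), the
walls have a three-site interaction, and
\[
\dot E_1=2(E_2-E_1),\qquad\dot E_n=2(E_{n-1}-2E_n+E_{n+1}),\quad n\ge2 .
\]
For any integer $m\ge0$, a solution for $n\ge1$ is
\[
E_n(t)=\varepsilon\int_0^\pi\cos\big((n-\tfrac12)\varphi\big)
\cos(\varphi/2)\,(1-\cos\varphi)^m\,e^{-4t(1-\cos\varphi)}\,d\varphi ,
\]
and it decays as $t^{-m-1/2}$. Here $E_n(0)=0$ for $n>m+1$. For small
$\varepsilon$, these initial values are realized by independent blocks of
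$N=m+2$ spins with the distribution
$2^{-N}[1+N\sum_{n=1}^{m+1}E_n(0)\sigma_0\sigma_n]$, averaged over shifts.
This state is regular.

\medskip\noindent\textbf{iv}) \emph{The condition $\theta>-1$ in Theorem 3(b)
is needed.} Keep the domain walls and $\ba=(1,-1)$, but let each spin copy
each of the four spins within the distance two with the rate $1/2$ (a voter
model \cite{Lig}). Then
\[
\dot E_n=\sum_{j=\pm1,\pm2}\big(E_{|n+j|}-E_n\big),\qquad n\ge1 .
\]
By the equations with $n\ge2$, a stationary sequence which vanishes at $n=0$
and grows at most linearly has the form $\alpha n+\alpha'(1-w^n)$, with
$w=(\sqrt5-3)/2$. The equation with $n=1$ gives $\alpha'=2\alpha/\sqrt5$. So
the only bounded one is zero, and every regular state approaches the vacuum.
Putting $\alpha=1$ as in \eqref{h}, one finds $h_1=\sqrt5$.

\newpage
\begin{thebibliography}{99}
\bibitem{Sch} G. M. Sch\"utz; in ``Phase transitions and critical phenomena,
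vol. \textbf{19}'', C. Domb \& J. Lebowitz (eds.), (Academic Press, London,
2000).
\bibitem{GPTZ} B. Garrod, M. Poplavskyi, R. Tribe, \& O. Zaboronski; Ann.
Henri Poincar\'e \textbf{19} (2018) 3635.
\bibitem{Sn} P. \'Sniady; ``Pfaffian structure of basin walls for coalescing
particles'', arXiv:2602.22885.
\bibitem{BDb} M. A. Burschka, C. R. Doering, \& D. ben-Avraham; Phys. Rev.
Lett. \textbf{63} (1989) 700.
\bibitem{MB} M. Mobilia \& P. A. Bares; Phys. Rev. \textbf{E64} (2001) 066123.
\bibitem{AAK} A. Aghamohammadi, M. Alimohammadi, \& M. Khorrami; Eur. Phys. J.
\textbf{B31} (2003) 371.
\bibitem{SL} A. Sudbury \& P. Lloyd; Ann. Probab. \textbf{23} (1995) 1816.
\bibitem{PPTWZ} A. Povolotsky, P. Pyatov, R. Tribe, B. Westbury, \&
O. Zaboronski; ``Representations of Hecke algebras and Markov dualities for
interacting particle systems'', arXiv:2212.12944.
\bibitem{AKA} M. Alimohammadi, M. Khorrami, \& A. Aghamohammadi; Phys. Rev.
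\textbf{E64} (2001) 056116.
\bibitem{AK05} A. Aghamohammadi \& M. Khorrami; Eur. Phys. J. \textbf{B47}
(2005) 583.
\bibitem{AK12} A. Aghamohammadi \& M. Khorrami; ``The spectrum and the phase
transition of models solvable through the full interval method'',
arXiv:1207.6332.
\bibitem{HH} M. Henkel \& H. Hinrichsen; J. Phys. \textbf{A34} (2001) 1561.
\bibitem{KAA} M. Khorrami, A. Aghamohammadi, \& M. Alimohammadi; J. Phys.
\textbf{A36} (2003) 345.
\bibitem{AK} A. Aghamohammadi \& M. Khorrami; Int. J. Mod. Phys. \textbf{B18}
(2004) 2047, cond-mat/0306501.
\bibitem{Lig} T. M. Liggett; ``Interacting particle systems'', (Springer, New
York, 1985).
\bibitem{KS} K. Krebs \& S. Sandow; J. Phys. \textbf{A30} (1997) 3165.
\bibitem{MP} E. W. Montroll \& R. B. Potts; Phys. Rev. \textbf{100} (1955)
525.
\bibitem{BF} C. Banderier \& P. Flajolet; Theor. Comput. Sci. \textbf{281}
(2002) 37.
\bibitem{Mo} T. S. Mountford; J. Math. Kyoto Univ. \textbf{35} (1995) 43.
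\bibitem{RV} A. F. Ram\'{\i}rez \& S. R. S. Varadhan; J. Math. Kyoto Univ.
\textbf{36} (1996) 869.
\bibitem{EN} K.-J. Engel \& R. Nagel; ``One-parameter semigroups for linear
evolution equations'', (Springer, New York, 2000).
\end{thebibliography}
\end{document}
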